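\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{Hughes}{Hughes}
\newtheorem*{CookHughes}{Cook--Hughes}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Sharp estimates for discrete $k$-spherical maximal functions]{Sharp endpoint estimates for discrete $k$-spherical maximal functions over sparse sets of radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

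\begin{document}

\begin{abstract}
We study the discrete $k$-spherical maximal function on $\Z^d$, $k\ge3$, over a set of radii with $O(R^\delta)$ elements up to $R$. Hughes proved restricted weak-type estimates for it at exponents $p\ge\frac d{d-k}$. For $d>4k^2+k$ we prove one at $p=\max\{\frac{d-1}{d-2},1+\frac{\delta}{d-k-4k^2}\}$. When $\delta<1$ and $d$ is large this exponent is optimal, and the estimate cannot be strengthened to weak-type. When $\delta>k-2$ (or $\delta>1+2/\sqrt3$ if $k=4$) and $d$ is large, we prove a weak-type estimate at the optimal exponent $1+\frac\delta{d-k}$. For cubes this determines the critical exponent for each $\delta\neq1$ in all large dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k\ge3$ and $d>k(k+1)$ are integers. The \emph{arithmetic $k$-sphere} of radius $r$ is
\[
S_r:=\{y\in\Z^d:|y_1|^k+\dots+|y_d|^k=r^k\},
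\]
and $\cR_{k,d}$ is the set of $r>0$ for which it is non-empty. By the asymptotic formula in Waring's problem (see \cite[Section 1]{ACHK}), $\cR_{k,d}$ contains the $k$th root of every large integer, and
\begin{equation}\label{eq:waring}
\#S_r\eqsim r^{d-k}\qquad(r\in\cR_{k,d}).
\end{equation}
For $\cR\subset\cR_{k,d}$ we consider the averages and the maximal function
\[
A_rf(x):=\frac1{\#S_r}\sum_{y\in S_r}f(x-y),\qquad M_\cR f:=\sup_{r\in\cR}|A_rf|.
\]
Following \cite{Hughes}, $\cR$ has \emph{density-parameter at most $\delta$} if $\#\{r\in\cR:r\le R\}\lesssim R^\delta$ for $R\ge1$. Every $\cR$ satisfies this with $\delta=k$, and a lacunary sequence satisfies it with every $\delta>0$. We ask how the $\ell^p$ bounds for $M_\cR$ depend on $\delta$.

\subsection{Previous results}

These averages were introduced by Magyar \cite{Magyar}. In degree $2$ and for $d\ge5$, the full maximal function is bounded for $p>\frac d{d-2}$ by Magyar--Stein--Wainger \cite{MSW}. At the endpoint it is restricted weak-type by Ionescu \cite{Ionescu}, and weak-type by the recent preprint \cite{Weak}. In higher degree, our starting point is Theorem~1 of \cite{Hughes}. Its hypothesis $H_k(\theta)$ is a Weyl-type bound with exponent $\theta\in(0,\frac12)$ for the sums $\sum_{n\le N}e(tn^k+\xi n)$.

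\begin{Hughes}
Assume $H_k(\theta)$ and $d>\max\{k(k+2),k/\theta\}$. If $\cR$ has density-parameter at most $\delta$, then $M_\cR:\ell^{p,1}(\Z^d)\to\ell^{p,\infty}(\Z^d)$ for
\[
p=\max\Big\{\frac d{d-k},\ 1+\frac{\delta k}{2(d-k(k+2))+\delta k},\ 1+\frac{\delta}{2(d\theta-k)+\delta}\Big\}.
\]
\end{Hughes}

Anderson--Cook--Hughes--Kumchev \cite{ACHK} later bounded the full maximal function in dimensions $d\ge k^2-k+O(\sqrt k)$, for $p$ above an explicit exponent which is again at least $\frac d{d-k}$. Smaller exponents were reached for lacunary sequences in \cite{CH}.

\begin{CookHughes}
Let $d$ be large in terms of $k$. If $\cR$ is lacunary, then $M_\cR$ is bounded on $\ell^p(\Z^d)$ for $p>\frac{2d-2k}{2d-3k}$. For each $p<\frac d{d-1}$, it is unbounded for some lacunary $\cR$.
\end{CookHughes}

In degree $2$ the first statement is due to Kesler--Lacey--Mena \cite{KLM}, and the second goes back to Zienkiewicz. Also in degree $2$, endpoint estimates for certain highly divisible radii are proved in \cite{LLLS}, and a conjecture for general sets of radii is stated in \cite{HughesConj}.

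\subsection{Summary of results}

Put
\[
p_*:=\frac{d-1}{d-2}.
\]
Our main theorem has no hypothesis on exponential sums, and the exponent $\frac d{d-k}$ no longer appears in it.

\begin{theorem}\label{thm:main}
Let $d>4k^2+k$. If $\cR$ has density-parameter at most $\delta$, then $M_\cR:\ell^{p,1}(\Z^d)\to\ell^{p,\infty}(\Z^d)$ for
\[
p=\max\Big\{\frac{d-1}{d-2},\ 1+\frac{\delta}{d-k-4k^2}\Big\}.
\]
In particular, $M_\cR$ is restricted weak-type $(p_*,p_*)$ if $\delta\le\frac{d-k-4k^2}{d-2}$.
\end{theorem}

For small density-parameters the endpoint $p_*$ is reached in lower dimensions.

\begin{theorem}\label{thm:lowdim}
Let $d>\max\{k(k+1),18k-15\}$. There is $\delta_0=\delta_0(k,d)>0$ such that $M_\cR$ is restricted weak-type $(p_*,p_*)$ whenever $\cR$ has density-parameter at most $\delta_0$.
\end{theorem}

For large density-parameters we remove the term $4k^2$ and characterize the admissible sets of radii. Let $\omega_k:=2$ for $k\ne4$, and $\omega_4:=3-2/\sqrt3$.

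\begin{theorem}\label{thm:dense}
Let $d>8k^2+k$ and
\begin{equation}\label{eq:prange}
1+\max\Big\{\frac{k-\omega_k}{d-k-10},\ \frac1{d-k-8k^2}\Big\}<p<2 .
\end{equation}
Put $\delta:=(d-k)(p-1)$, and let $\cR\subset\cR_{k,d}$.
\begin{enumerate}
\item[(a)] $M_\cR$ is weak-type $(p,p)$ if and only if $\cR$ has density-parameter at most $\delta$.
\item[(b)] $M_\cR$ is bounded on $\ell^p(\Z^d)$ if and only if $\sum_{r\in\cR}r^{-\delta}<\infty$.
\end{enumerate}
\end{theorem}

The next theorem shows how far these results can be improved.

\begin{theorem}\label{thm:sharp}
Let $1<p<\infty$.
\begin{enumerate}
\item[(a)] If $M_\cR$ is restricted weak-type $(p,p)$, then $\cR$ has density-parameter at most $(d-k)(p-1)$.
\item[(b)] There is a lacunary $\cR$ for which $M_\cR$ is not weak-type $(p_*,p_*)$, and hence not restricted weak-type at any smaller exponent.
\item[(c)] Let $\delta>0$, and let $j$ be an integer with $1\le j\le k-\delta$. Suppose that $M_\cR$ is bounded on $\ell^p(\Z^d)$ for every $\cR$ of density-parameter at most $\delta$. Then $y_1^k+\dots+y_j^k$ takes $\gtrsim N^{j-(d-k)+\delta/(p-1)}$ distinct values on $\{0,\dots,N\}^j$.
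\end{enumerate}
\end{theorem}

For $0<\delta\le k$, let $p(\delta)$ be the infimum of those $p$ for which $M_\cR$ is bounded on $\ell^p(\Z^d)$ for every $\cR$ of density-parameter at most $\delta$. Theorems~\ref{thm:main}, \ref{thm:dense} and \ref{thm:sharp} together give the following.

\begin{corollary}\label{cor:critical}
Let $0<\delta<1$ or $k-\omega_k<\delta\le k$, and let $d$ be large in terms of $k$ and $\delta$. Then
\begin{equation}\label{eq:critical}
p(\delta)=1+\max\Big\{\frac1{d-2},\ \frac\delta{d-k}\Big\}.
\end{equation}
At this exponent, restricted weak-type holds in the first case and weak-type in the second. For $k=3$ the two cases cover every $\delta\ne1$.
\end{corollary}

\begin{remark}
We do not prove \eqref{eq:critical} for $1\le\delta\le k-\omega_k$, nor, when $d$ is fixed, within $O_k(1/d)$ of this interval. There Theorems~\ref{thm:main} and \ref{thm:sharp} determine $p(\delta)$ up to an error $O_k(d^{-2})$. By Theorem~\ref{thm:sharp}(c), formula \eqref{eq:critical} at $\delta=1$ would imply that $X^{1-1/k-o(1)}$ integers up to $X$ are sums of $k-1$ non-negative $k$th powers. To our knowledge this is open for every $k\ge4$.
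\end{remark}

We keep the framework of \cite{Hughes}, which derives from \cite{Bourgain85} and \cite{Ionescu}: the radii are split into narrow and wide ones according to the altitude, and the narrow ones are handled by the union bound. The gain is in the wide averages. Instead of interpolating between $\ell^1$ and $\ell^2$, we decompose the set being averaged into pieces, each lying in one residue class and well spread among its subclasses. Such a piece interacts strongly only with denominators commensurable with its own modulus. Summing over the denominators of size $Q$ then costs $Q^{1-1/p}$ rather than $Q$, with no logarithmic loss. The greedy selection of the pieces is modelled on the spread decompositions of extremal set theory; see \cite{KZ}. For Theorem~\ref{thm:dense} we also improve on the union bound, by counting pairs of points on a sphere.

\subsection{Outline of the paper}

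Section~\ref{sec:minor} sets up the circle method and treats the minor arcs. Section~\ref{sec:major} proves the endpoint estimate for the major arcs. Theorems~\ref{thm:main}--\ref{thm:dense} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\subsection{Notations}

We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\Z$. Implicit constants may depend on $k,d,p$, on the constant in the definition of the density-parameter, and on $\eps$, an arbitrarily small positive number. We always write $s=p/(p-1)$. The letters $N,L,Q,V$ denote powers of two that are at least $1$. An \emph{$L$-cube} is a set $Lz+\{0,\dots,L-1\}^d$ with $z\in\Z^d$, and $E$ is a finite subset of $\Z^d$. Sums over $a$ run over the units modulo $q$. We put
\[
F(y):=y_1^k+\dots+y_d^k,\qquad\Delta_h(y):=(y+h)^k-y^k,\qquad\sigma:=k(k-1).
\]
We fix a smooth $\chi:\R\to[0,1]$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For a function $g$ on $\R^d$, $\widetilde g$ is its Fourier transform and $g_{(t)}:=t^{-d}g(\cdot/t)$.

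\section{The circle method and the minor arcs}\label{sec:minor}

For $N/2<r\le N$ let $S_r^+:=S_r\cap[0,N]^d$ and
\[
A_r^+f(x):=N^{k-d}\sum_{y\in S_r^+}f(x-y).
\]
By \eqref{eq:waring}, on non-negative functions $A_r$ is dominated by a constant times the sum of the $2^d$ reflections of $A_r^+$. So we may replace $A_r$ by $A_r^+$ when estimating level sets, at the cost of a constant factor in the altitude. For $\theta\in\T$ and $\mathfrak B\subset\T$ put
\[
K_\theta(y):=N^{-d}e(\theta F(y))\prod_{i=1}^d\chi(y_i/N),\qquad T_N^{\mathfrak B}f:=N^k\int_{\mathfrak B}|K_\theta*f|\,d\theta .
\]
Let $\eta:=1/(2d)$. The major arcs at scale $N$ are
\[
\fM:=\{a/q+\beta N^{-k}:(a,q)=1,\ q(1+|\beta|)\le N^{1-\eta}\},
\]
and $\fm:=\T\setminus\fM$. By orthogonality, for $f\ge0$,
\begin{equation}\label{eq:circle}
\sup_{N/2<r\le N}A_r^+f\le T_N^\fM f+T_N^\fm f .
\end{equation}

\subsection{Exponential sums}

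Vinogradov's mean value theorem \cite{BDG,Wooley} states that, for $n=D(D+1)/2$, the system $\sum_{i=1}^n(x_i^j-y_i^j)=0$, $1\le j\le D$, has $O(N^{n+\eps})$ integer solutions in $[-2N,2N]^{2n}$. We use it in the following form. If $P_1,\dots,P_l\in\Z[y]$ have degrees $1\le D_1<\dots<D_l=D$, and $|c_y|\le1$, then
\begin{equation}\label{eq:VMV}
\int_{\T^l}\Big|\frac1N\sum_{|y|\le2N}c_y\,e\Big(\sum_i\theta_iP_i(y)\Big)\Big|^{D(D+1)}d\theta\lesssim N^{-D_1-\dots-D_l+\eps},
\end{equation}
uniformly in the coefficients. Indeed, in the system underlying this integral, the sums $\sum_i(x_i^j-y_i^j)$ with $j\le D$ and $j\notin\{D_1,\dots,D_l\}$ take $O(N^{n-D_1-\dots-D_l})$ joint values, and they determine the remaining sums. Each resulting system has no more solutions than the homogeneous one.

We also use the corresponding Weyl bound (see \cite[Theorem 5]{Bourgain17}, and \cite[Lemma 2.4]{Vaughan} for $D=2$). If a real polynomial $P$ of degree $D\ge2$ has leading coefficient within $q^{-2}$ of a reduced fraction with denominator $q$, then
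\begin{equation}\label{eq:Weyl}
\Big|\frac1N\sum_{|y|\le2N}e(P(y))\Big|^{D(D-1)}\lesssim N^\eps\Big(\frac1q+\frac1N+\frac q{N^D}\Big).
\end{equation}

The sums that we need are
\[
\Gamma_\theta(h):=\frac1N\sum_{y\in\Z}\chi\Big(\frac{y+h}N\Big)\chi\Big(\frac yN\Big)e(\theta\Delta_h(y))\qquad(h\in\Z).
\]
They are $O(1)$, and they vanish for $|h|>4N$.

\begin{lemma}\label{lem:Gamma}
We have
\[
\int_\T|\Gamma_\theta(h)|^\sigma d\theta\lesssim N^{1-k+\eps}\quad(h\ne0),\qquad\sum_h|\Gamma_\theta(h)|^\sigma\lesssim N^{2\eta}\quad(\theta\in\fm).
\]
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:VMV} for the single polynomial $\Delta_h$.

Let $\theta\in\fm$ and $X=N^{1-\eta}/2$. Dirichlet's theorem gives a reduced fraction $a_0/q_0$ with $q_0\le N^k/X$ and $|q_0\theta-a_0|\le XN^{-k}$. Since $\theta\notin\fM$, we have $q_0>X$. Any $q_0$ consecutive integers include $O(1+q_0Y)$ integers $m$ with $\|m\theta\|\le Y$. Hence, for $V\le N$,
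\begin{equation}\label{eq:bohr}
\#\{|m|\le4kNV:\|m\theta\|\le VN^{1-k}\}\lesssim\Big(1+\frac{NV}{q_0}\Big)(1+q_0VN^{1-k})\lesssim VN^\eta,
\end{equation}
where we used $V^2N^{2-k}\le V$.

For $h\neq0$ the polynomial $\theta\Delta_h$ has degree $k-1$ and leading coefficient $kh\theta$. Choose a reduced fraction $b/q$ with $q\le N^{k-1}/V$ and $|qkh\theta-b|\le VN^{1-k}$. Fourier inversion removes the smooth weight from $\Gamma_\theta(h)$ and changes only the linear coefficient of the phase. So if $q>V$, then \eqref{eq:Weyl} gives $|\Gamma_\theta(h)|^\sigma\le CN^\eps/V$. If $q\le V$, then $h$ divides the non-zero integer $m=qkh$, which is counted in \eqref{eq:bohr}. By the divisor bound,
\[
\#\{h\ne0:|\Gamma_\theta(h)|^\sigma>CN^\eps/V\}\lesssim VN^{\eta+\eps}.
\]
Summing over $V\le N$ proves the second bound.
\end{proof}

\subsection{The minor arc estimate}

Part (b) of the next proposition is essentially contained in \cite{ACHK}. Part (a) says that for large sets the minor arcs are negligible even in $\ell^1$.

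\begin{proposition}\label{prop:minor}
\begin{enumerate}
\item[(a)] If $G$ lies in an $N$-cube and $\#G\ge N^{4\sigma+2}$, then $\|T_N^\fm\one_G\|_1\lesssim N^{-1/(3\sigma)}\#G$.
\item[(b)] There is $\nu=\nu(k,d)>0$ such that $\|T_N^\fm f\|_2\lesssim N^{-\nu}\|f\|_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $N\ge2$.

(a) The function $K_\theta*\one_G$ is supported on $O(N^d)$ points. By the inequalities of Cauchy--Schwarz and H\"older, for any $t\ge1$,
\begin{equation}\label{eq:energy}
\|K_\theta*\one_G\|_1^2\lesssim N^d\|K_\theta*\one_G\|_2^2\le\sum_{y,y'\in G}\prod_{i=1}^d|\Gamma_\theta(y_i-y_i')|\le(\#G)^{2-1/t}\|\Gamma_\theta\|_t^d .
\end{equation}
We let $t$ depend on $\theta$. Put
\[
\mu(\theta):=\frac1N+\Big(\frac1N\sum_{h\ne0}|\Gamma_\theta(h)|^\sigma\Big)^{1/\sigma},
\]
and define $t\in[1,\sigma]$ by $N^{-1/t}=\min\{\mu(\theta),N^{-1/\sigma}\}$. If $t<\sigma$, then H\"older's inequality gives $\|\Gamma_\theta\|_t^t\lesssim1+N\mu(\theta)^t=2$. If $t=\sigma$ and $\theta\in\fm$, then Lemma~\ref{lem:Gamma} gives $\|\Gamma_\theta\|_t^d\lesssim N^{1/\sigma}$. In both cases \eqref{eq:energy} yields
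\[
\|K_\theta*\one_G\|_1\lesssim N^{1/(2\sigma)}N^{-(2\sigma+1)/t}\#G\le N^{-1-1/(2\sigma)}\mu(\theta)^\sigma\,\#G .
\]
Since $\int_\T\mu^\sigma\lesssim N^{1-k+\eps}$ by Lemma~\ref{lem:Gamma}, part (a) follows.

(b) Let $W(\theta,\xi):=N^{-1}\sum_y\chi(y/N)e(\theta y^k+\xi y)$ and $W^*(\theta):=\sup_\xi|W(\theta,\xi)|$. The $\ell^2$ norm of $T_N^\fm$ is at most $N^k\int_\fm(W^*)^d$. Bernstein's inequality in $\xi$ and \eqref{eq:VMV} give
\[
\int_\T(W^*)^{k(k+1)}\lesssim N\int_{\T^2}|W|^{k(k+1)}\lesssim N^{-k+\eps}.
\]
On $\fm$ we have $(W^*)^2\le N^{-1}\sum_h|\Gamma_\theta(h)|\lesssim N^{-(1-2\eta)/\sigma}$ by Lemma~\ref{lem:Gamma}. As $d>k(k+1)$, part (b) follows.
\end{proof}

\section{The major arcs are restricted weak-type at the endpoint for $d>18k-15$}\label{sec:major}

In this section we assume $d>18k-15$ and prove the following estimate, which does not involve $\cR$.

\begin{theorem}\label{thm:major}
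If $0<\alpha\le1\le R$ and $R^{d-18k+15}\gtrsim1/\alpha$, then
\[
\#\Big\{\sup_{N\ge R}T_N^\fM\one_E>\alpha\Big\}\lesssim\alpha^{-p_*}\#E .
\]
\end{theorem}

As in \cite{MSW}, we factor the operator on each arc into an arithmetic part and a continuous part. Fix a Schwartz function $\phi$ on $\R^d$ such that $\widetilde\phi$ is supported in $[-\frac14,\frac14]^d$ and equals $1$ on $[-\frac18,\frac18]^d$. For $q\le L$, the arithmetic part is
\[
H_{a/q}^Lf(x):=\sum_{y\in\Z^d}e(aF(y)/q)\,\phi_{(L)}(y)f(x-y).
\]
Put $\gamma:=8(k-1)+\frac14$.

\begin{lemma}[Decomposition lemma]\label{lem:decomposition}
There is $c_0=c_0(k,d)\in(0,1)$ with the following property. For every $E$ and $L$ there is a partition $E=E_L'\cup E_L''$ such that $E_L''$ has at most $L^{2\gamma}$ points in each $L$-cube, and
\begin{equation}\label{eq:decomposition}
\sum_{Q/2<q\le Q}\sum_a\|H_{a/q}^L\one_{E_L'}\|_p\lesssim Q^{1-(d-1)/s}(\#E)^{1/p}
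\end{equation}
whenever $Q\le L$ and $|s-(d-1)|\le c_0$.
\end{lemma}

The continuous part is built from $\kappa^\beta(x):=e(\beta F(x))\prod_i\chi(x_i)$, where $\beta\in\R$.

\begin{lemma}\label{lem:continuous}
For $k\le s<\infty$,
\[
\Big\|\sup_N|\kappa^\beta_{(N)}*g|\Big\|_{L^p(\R^d)}\lesssim(1+|\beta|)^{-d/s+\eps}\|g\|_{L^p(\R^d)} .
\]
\end{lemma}

We first show that these lemmas imply the theorem.

\subsection{Deduction of Theorem~\ref{thm:major} from Lemmas~\ref{lem:decomposition} and \ref{lem:continuous}}

Let $L_0$ be the power of two in $[R^{1-\eta},2R^{1-\eta})$. Let $N\ge R$ and $\theta=a/q+\beta N^{-k}$, with $q(1+|\beta|)\le N^{1-\eta}$ and $Q/2<q\le Q$. To these data we attach the least power of two
\[
L\ge\max\Big\{q,\ \min\Big\{L_0,\frac{N^{1-\eta}}{1+|\beta|}\Big\}\Big\}.
\]
It satisfies
\begin{equation}\label{eq:L}
Q\le L\le\max\{Q,L_0\},\qquad\frac{L_0}{2L}\le1+|\beta|\le\frac{2N^{1-\eta}}L .
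\end{equation}

Let $U_{\beta,N}^{q,L}$ be convolution on $\Z^d$ with $q^d\one_{q\Z^d}\cdot(\kappa^\beta_{(N)}*\phi_{(L)})$, the inner convolution being on $\R^d$. Since $q\le L$, Poisson summation shows that $U_{\beta,N}^{q,L}H_{a/q}^L$ has kernel
\[
e(aF(y)/q)\,(\kappa^\beta_{(N)}*\phi_{(L)}*\phi_{(L)})(y).
\]
On the other hand $K_\theta(y)=e(aF(y)/q)\kappa^\beta_{(N)}(y)$. The function $\phi*\phi$ has integral $1$ and vanishing moments of all positive orders, and the derivatives of $\kappa^\beta$ of order $j$ are $O((1+|\beta|)^j)$. By Taylor's theorem and \eqref{eq:L}, the two kernels differ by $O_J(N^{-J}(1+|y|/N)^{-J})$ for every $J$. Summed over $N,q,a$ and integrated in $\beta$, these errors contribute a function $\mathcal E$ with $\|\mathcal E\|_1\lesssim\#E$.

The multiplier of $U_{\beta,N}^{q,L}$ is the $q^{-1}\Z^d$-periodization of a multiplier supported in $[-\frac1{4q},\frac1{4q}]^d$. By the transference principle \cite[Corollary 2.1]{MSW}, the maximal function of a family of such periodizations has $\ell^p$ norm at most $C_d$ times the $L^p$ norm of the maximal function on $\R^d$. Define the sublinear operator
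\[
U_*^{q,L}g:=\int_{1+|\beta|\ge L_0/(2L)}\sup_N|U_{\beta,N}^{q,L}g|\,d\beta .
\]
Then Lemma~\ref{lem:continuous} gives
\begin{equation}\label{eq:Ustar}
\|U_*^{q,L}g\|_p\lesssim\min\{1,L/L_0\}^{d/s-1-\eps}\|g\|_p\qquad(k\le s<d).
\end{equation}
By \eqref{eq:L} we have $\sup_{N\ge R}T_N^\fM\one_E\le\mathcal E+\mathcal B+\sum_Q\mathcal G_Q$, where
\begin{align*}
\mathcal B&:=\sum_L\sum_{q\le L}\sum_aU_*^{q,L}H_{a/q}^L\one_{E_L''},\\
\mathcal G_Q&:=\sum_{Q\le L\le\max\{Q,L_0\}}\ \sum_{Q/2<q\le Q}\sum_aU_*^{q,L}H_{a/q}^L\one_{E_L'} .
\end{align*}

To estimate $\mathcal B$, take $s=k$. The function $H_{a/q}^L\one_{E_L''}$ is $O(L^{2\gamma-d})$ pointwise and has $\ell^1$ norm $O(\#E)$. Since $2\gamma+2k=18k-\frac{31}2<d$, \eqref{eq:Ustar} gives
\[
\frac{\|\mathcal B\|_p}{(\#E)^{1/p}}\lesssim\sum_L\min\{1,L/L_0\}^{d/k-1-\eps}L^{2+(2\gamma-d)/k}\lesssim L_0^{-(d-2\gamma-2k)/k}.
\]
Now $L_0^{d-2\gamma-2k}\ge R^{d-18k+15}\gtrsim1/\alpha$, because $\eta d=\frac12$. Therefore
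\[
\#\{\mathcal B>\alpha/4\}\lesssim\alpha^{-p+p/k}\#E=\alpha^{-1}\#E,
\]
and the same bound holds for $\mathcal E$.

For $s=d-1\pm c_0$, the estimates \eqref{eq:decomposition} and \eqref{eq:Ustar} give a geometric series in $L$, so
\[
\|\mathcal G_Q\|_p\lesssim Q^{1-(d-1)/s}(\#E)^{1/p}.
\]
We conclude with Bourgain's summation argument \cite{Bourgain85}. Let $Y=\alpha^{-1/(d-2)}$. Use $s=d-1+c_0$ for the sum over $Q\le Y$, and $s=d-1-c_0$ for the sum over $Q>Y$. Each sum has $\ell^p$ norm $O(Y^{1-(d-1)/s}(\#E)^{1/p})$ for its own exponent $p$. So each exceeds $\alpha/4$ on a set of size
\[
\lesssim\alpha^{-p}Y^{1-(d-2)(p-1)}\#E=\alpha^{-1}Y\#E=\alpha^{-p_*}\#E .
\]
This proves Theorem~\ref{thm:major}. \qed

\subsection{Proof of the decomposition lemma (Lemma~\ref{lem:decomposition})}

Fix $\tau$ with $2(k-1)<\tau<\gamma/4$. Choose $c_0\in(0,1)$ so small that
\begin{equation}\label{eq:c0}
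\frac{d-1}s-\frac\gamma{2\tau}<-1\qquad\text{for }|s-(d-1)|\le c_0 .
\end{equation}
These $s$ satisfy $2\tau\le s\le d$.

\smallskip
\emph{Step 1: the partition.} Fix an $L$-cube $P$. A \emph{cell of modulus $n$} is the intersection of $P$ with a coset of $n\Z^d$. It has at most $(2L/n)^d$ points if $n\le L$, and at most one point if $n>L$.

Start with $G_1=E\cap P$. As long as $\#G_i>L^{2\gamma}$, choose a modulus $n_i\le L$ and a cell $C_i$ of that modulus so as to maximize $n_i^\gamma\,\#(G_i\cap C_i)$. Put $E_i=G_i\cap C_i$ and $G_{i+1}=G_i\setminus E_i$. Comparison with the cell $P$, of modulus $1$, shows that $\#E_i\ge L^\gamma$. The set left at the end is by definition $E_L''\cap P$. Let $E(P,n)$ be the union of the $E_i$ with $n_i=n$, and let $E(n)=\bigcup_PE(P,n)$. The sets $E(n)$ partition $E_L'$.

For $q,n\le L$ write $u=q/(q,n)$ and $v=n/(q,n)$. We claim that every cell $C$ of modulus $q$ satisfies
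\begin{equation}\label{eq:spread}
\#(E(P,n)\cap C)\le u^{-\gamma}\min\{\#E(P,n),\ v^\gamma(2L/n)^d\}.
\end{equation}
If $n_i=n$, then $C\cap C_i$ is empty or is a cell of modulus $nu$. Hence $\#(E_i\cap C)\le u^{-\gamma}\#E_i$: this follows from maximality if $nu\le L$, and from $\#E_i\ge L^\gamma\ge u^\gamma$ otherwise. Each such $E_i$ that meets $C$ lies in the cell $C'\supset C$ of modulus $(q,n)$. So the left side of \eqref{eq:spread} is at most $u^{-\gamma}\#(E(P,n)\cap C')$. Finally, if $i$ is the first index with $n_i=n$, then $E(P,n)\subset G_i$, and maximality gives $\#(G_i\cap C')\le v^\gamma\#E_i\le v^\gamma(2L/n)^d$. This proves \eqref{eq:spread}.

\smallskip
\emph{Step 2: one fraction and one modulus.} Suppose that $G\subset P$ has at most $m\#G$ points in each cell of modulus $q$. We show that, for $z\in\Z^d$,
\begin{equation}\label{eq:local}
\|H_{a/q}^L\one_G\|_{\ell^p(P+Lz)}\lesssim(1+|z|)^{-d-1}L^{-d/s}m^{1/(2\tau)}\#G .
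\end{equation}
Let $g(h):=q^{-1}\sum_{y\bmod q}e(a\Delta_h(y)/q)$. The polynomial $a\Delta_h$ has degree $k-1$ and leading coefficient $akh$. So Hua's bound for complete sums \cite[Theorem 7.1]{Vaughan} gives $|g(h)|\lesssim(q/(q,h))^{-1/(k-1)+\eps}$. Since $\tau>2(k-1)$,
\[
\sum_{h\bmod q}|g(h)|^\tau\lesssim\sum_{w\mid q}w^{1-\tau/(k-1)+\tau\eps}\lesssim1,
\]
uniformly in $q$. Grouping the points $y'$ into cells of modulus $q$ and using H\"older's inequality, we obtain
\begin{equation}\label{eq:gauss}
\sum_{y,y'\in G}\prod_{i=1}^d|g(y_i-y_i')|\lesssim\#G\Big(\sum_C\#(G\cap C)^{\frac\tau{\tau-1}}\Big)^{\frac{\tau-1}\tau}\le m^{1/\tau}(\#G)^2 .
\end{equation}

On $z+[-1,1]^d$ the function $\phi$ agrees with $\phi^z(w):=\phi(w)\prod_i\chi(w_i-z_i)$, and $\|\widetilde{\phi^z}\|_1\lesssim(1+|z|)^{-d-1}$. By Fourier inversion, on $P+Lz$ the function $|H_{a/q}^L\one_G|$ is therefore at most $CL^{-d}(1+|z|)^{-d-1}$ times an average of functions
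\[
x\mapsto\Big|\sum_{y\in G}c_y\,e(aF(x-y)/q)\Big|,\qquad|c_y|=1 .
\]
Each of these is $q$-periodic, and its mean square over a period is at most the left side of \eqref{eq:gauss}. Since $q\le L$ and $p\le2$, this gives \eqref{eq:local}.

Apply \eqref{eq:local} to $G=E(P,n)$. By \eqref{eq:spread} and $s\ge2\tau$, we may take
\[
m^{1/(2\tau)}\le u^{-\gamma/(2\tau)}\big(v^\gamma(2L/n)^d/\#G\big)^{1/s}.
\]
Summing over $P$ with Young's inequality on the lattice of $L$-cubes, we find
\begin{equation}\label{eq:onemodulus}
\|H_{a/q}^L\one_{E(n)}\|_p\lesssim u^{-\gamma/(2\tau)}v^{\gamma/s}n^{-d/s}(\#E(n))^{1/p}.
\end{equation}

\smallskip
\emph{Step 3: summation.} By \eqref{eq:onemodulus} and H\"older's inequality in $n$, the left side of \eqref{eq:decomposition} is $O(\|b\|_s(\#E)^{1/p})$, where
\[
b(n):=Q\sum_{Q/2<q\le Q}u^{-\gamma/(2\tau)}v^{\gamma/s}n^{-d/s}.
\]
Let $b_{u,V}(n)$ be the part of this sum in which $u$ is fixed and $V\le v<2V$. Since $q=nu/v$, it vanishes unless $n\eqsim QV/u$. It has at most $D_V(n)$ terms, where $D_V(n)$ is the number of divisors of $n$ below $2V$. For every $Y>0$, the divisor bound gives
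\[
\sum_{n\le Y}D_V(n)^s\le\sum_{n\le Y}D_V(n)^d\le\sum_{v_1,\dots,v_d<2V}\frac Y{\operatorname{lcm}(v_1,\dots,v_d)}\lesssim YV^\eps .
\]
Hence
\[
\|b_{u,V}\|_s\lesssim Q^{1-(d-1)/s}\,u^{(d-1)/s-\gamma/(2\tau)}\,V^{(\gamma+1-d+\eps)/s}.
\]
The sum over $u$ converges by \eqref{eq:c0}, and the sum over $V$ converges because $d>\gamma+1$. This proves \eqref{eq:decomposition}. \qed

\subsection{Proof of the continuous estimate (Lemma~\ref{lem:continuous})}

We decompose according to the distance from the flat directions, in the manner of \cite{NSW}. By the Hardy--Littlewood theorem we may assume $B:=|\beta|\ge2$. Choose an integer $l_0\ge1$ with $2^{kl_0}\eqsim B$. Write $\chi=\sum_{l=0}^{l_0}\chi_l$, where $\chi_l(t)=\chi(2^lt)-\chi(2^{l+1}t)$ for $l<l_0$, and $\chi_{l_0}(t)=\chi(2^{l_0}t)$. Then, uniformly in $\xi$,
\[
\Big|\int\chi_l(t)e(\beta t^k+\xi t)\,dt\Big|\lesssim B^{-1/2}2^{l(k-2)/2}.
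\]
For $l<l_0$ this is van der Corput's second derivative test, and for $l=l_0$ it is the trivial bound.

Accordingly $\kappa^\beta$ is a sum of $O((\log B)^d)$ functions $\psi(x)=e(\beta F(x))\prod_i\chi_{l_i}(x_i)$. Fix one of them, and put $\Lambda=2^{l_1+\dots+l_d}$ and $\zeta=B^{-d/2}\Lambda^{(k-2)/2}$. The function $\psi$ is bounded by the indicator of a centred box of volume $O(\Lambda^{-1})$. So the operator $g\mapsto\sup_N|\psi_{(N)}*g|$ is weak-type $(1,1)$ with norm $O(\Lambda^{-1})$. Moreover
\[
|\widetilde\psi(0)|\lesssim\zeta,\qquad|\widetilde\psi(\xi)-\widetilde\psi(0)\widetilde\phi(\xi)|\lesssim\min\{\zeta,\ |\xi|,\ B/|\xi|\}.
\]
The Hardy--Littlewood theorem controls the term $\widetilde\psi(0)\phi$. For the difference we bound the supremum by a square function and apply Plancherel's theorem. Thus the $L^2$ norm of the operator is $O(\zeta\log B)$. By Marcinkiewicz interpolation its $L^p$ norm is
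\[
\lesssim\Lambda^{-(1-2/s)}(\zeta\log B)^{2/s}=B^{-d/s}\Lambda^{k/s-1}(\log B)^{2/s}.
\]
Since $s\ge k$, summing over $\psi$ proves the lemma. \qed

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:lowdim} and \ref{thm:dense}}\label{sec:proofs}

\subsection{The wide averages}

In the following estimate the supremum is over all radii in $\cR_{k,d}$.

\begin{proposition}\label{prop:wide}
Let $d>4k^2+k$, $0<\alpha\le1$ and $R=\alpha^{-1/(d-k-4k^2)}$. Then
\[
\#\Big\{\sup_{N\ge R}\ \sup_{N/2<r\le N}A_r\one_E>\alpha\Big\}\lesssim\alpha^{-p_*}\#E .
\]
\end{proposition}

\begin{proof}
A bounded number of averages contributes $O(\alpha^{-1}\#E)$, so we need only consider large $N$. We use \eqref{eq:circle}. Since $4k^2+k-(18k-15)=(4k-5)(k-3)\ge0$, Theorem~\ref{thm:major} handles the major arcs.

For each $N$, let $E^N$ be the part of $E$ in those $N$-cubes that contain at least $N^{4\sigma+2}$ points of $E$. By Proposition~\ref{prop:minor}(a), $\sum_N\|T_N^\fm\one_{E^N}\|_1\lesssim\#E$, so these terms contribute $O(\alpha^{-1}\#E)$. For $N\ge R$ the rest satisfies the pointwise bound
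\[
T_N^\fm\one_{E\setminus E^N}\lesssim N^{k-d+4\sigma+2}\le N^{k-d+4k^2-10}\le\alpha N^{-10}.
\]
For large $N$ this is below any fixed multiple of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that $\#\{M_\cR\one_E>\alpha\}\lesssim\alpha^{-p}\#E$ for $0<\alpha\le1$. The radii not covered by Proposition~\ref{prop:wide} are at most $R$. There are $O(R^\delta)$ of them in $\cR$, and each average has norm $1$ on $\ell^1$. Hence
\begin{equation}\label{eq:final}
\#\{M_\cR\one_E>\alpha\}\lesssim(\alpha^{-1}R^\delta+\alpha^{-p_*})\#E .
\end{equation}
Inserting the value of $R$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowdim}]
Take $R=\alpha^{-C}$ with $C=\max\{1,1/\nu\}$. Then Theorem~\ref{thm:major} applies. By Proposition~\ref{prop:minor}(b), the minor arcs at scales $N\ge R$ contribute $O(\alpha^{-2}R^{-2\nu}\#E)=O(\#E)$. So \eqref{eq:final} holds with this $R$, and we may take $\delta_0=1/(C(d-2))$.
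\end{proof}

\subsection{The narrow averages}

For the rest of this section $d$, $p$ and $\delta$ are as in Theorem~\ref{thm:dense}. For $h\in\Z^d$, let $j(h)$ be the number of non-zero coordinates of $h$, and let $Z_r(h):=\#\{y\in S_r^+:y+h\in S_r^+\}$. Define the non-decreasing function
\[
\omega(t):=\min\Big\{k-1,\ \omega_k+\frac{\max\{t-4,0\}}{k+4}\Big\}\qquad(t\in\R).
\]

\begin{lemma}\label{lem:pairs}
For $N/2<r\le N$,
\[
\sum_{j(h)\le2}Z_r(h)\lesssim N^{d-k},\qquad Z_r(h)\lesssim N^{d-k-\omega(j(h))+\eps}\quad\text{if }j(h)\ge3 .
\]
\end{lemma}

\begin{proof}
If $j\le k(k+1)$ coordinates of a point of $S_r^+$ are given, then there are $O(N^{d-j-k})$ choices for the others, by \eqref{eq:waring} in dimension $d-j$. By Hooley \cite{Hooley1,Hooley2}, the equation $y_1^k+y_2^k=y_3^k+y_4^k$ has $O(N^2)$ solutions in $\{0,\dots,N\}^4$. These two facts give the first bound.

Let $j=j(h)\ge3$. We may assume that $h_1,\dots,h_j$ are non-zero and at most $N$ in size. Suppose first that $j>k(k+1)$. Detect the equations $F(y)=r^k$ and $\sum_i\Delta_{h_i}(y_i)=0$ by an integral over $\T^2$. Apply H\"older's inequality and \eqref{eq:VMV}, with the polynomials $\Delta_{h_i}$ and $y^k$, to the first $k(k+1)$ factors, and bound the others trivially. This gives $Z_r(h)\lesssim N^{d-2k+1+\eps}$, as required.

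For $3\le j\le k(k+1)$ it suffices to show that
\begin{equation}\label{eq:collision}
\Delta_{h_1}(y_1)+\dots+\Delta_{h_j}(y_j)=0
\end{equation}
has $O(N^{j-\omega(j)+\eps})$ solutions in $\{0,\dots,N\}^j$.

Let $j\ge4$, and put $W_i(\theta)=N^{-1}\sum_{0\le y\le N}e(\theta\Delta_{h_i}(y))$. The number of solutions is at most $N^j\max_i\int|W_i|^j$. The equation $\Delta_{h_i}(y)-\Delta_{h_i}(y')=n$ has $O(N)$ solutions for $n=0$. For $n\ne0$ it has $O(N^\eps)$ solutions, since $y-y'$ divides $n$ and $\Delta_{h_i}$ has degree at least $2$. Thus $\int|W_i|^4\lesssim N^{-2+\eps}$, while $\int|W_i|^\sigma\lesssim N^{1-k+\eps}$ by \eqref{eq:VMV}. This settles the cases $k=3$ and $j\ge\sigma$. The others follow by H\"older's inequality, because $\frac{k-3}{\sigma-4}\ge\frac1{k+4}$ for $k\ge4$.

Let $j=3$ and $k\ge4$. Salberger \cite[Theorem 0.4]{Salberger} proved the following bound, uniformly in the coefficients, for an integer polynomial of degree $D$ in three variables whose leading form is absolutely irreducible: it has $O(N^{1+\eps})$ integer zeros in $[-N,N]^3$ if $D\ge4$, and $O(N^{2/\sqrt3+\eps})$ if $D=3$. The leading form of \eqref{eq:collision} is $k\sum_ih_iy_i^{k-1}$, which defines a smooth plane curve. So there are $O(N^{3-\omega_k+\eps})$ solutions.

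Finally let $j=k=3$. With $w_i=2y_i+h_i$, the equation becomes $\sum_ih_i(3w_i^2+h_i^2)=0$. Fixing $w_3$ leaves an equation $3h_1w_1^2+3h_2w_2^2=n$. For $n\neq0$ this has $O(N^\eps)$ solutions of size $O(N)$ by \cite[Lemma 3.5]{VW}. The case $n=0$ arises for at most two values of $w_3$ and gives $O(N)$ solutions. The total is $O(N^{1+\eps})$.
\end{proof}

Put $\cR_N:=\cR\cap(N/2,N]$ and $\rho_N:=N^{-\delta}\#\cR_N$.

\begin{proposition}\label{prop:narrow}
There is $c>0$ such that, if $\rho_N\lesssim1$, $\alpha>0$ and $T:=\alpha N^{d-k}\le N^{4k^2+c}$, then
\[
\#\{M_{\cR_N}\one_E>\alpha\}\lesssim(\rho_N+N^{-c})\min\{T,1/T\}^c\,\alpha^{-p}\#E .
\]
\end{proposition}

\begin{proof}
Note that $\alpha^{-p}=T^{-p}N^{d-k+\delta}$. The union bound gives the estimate $\rho_NT^{p-1}\alpha^{-p}\#E$, which is enough if $T\le1$ or if $N$ is bounded. So let $N$ be large and $T=N^t$ with $t>0$.

Fix an $N$-cube $P$, and let $G=E\cap(P-[0,N]^d)$. Let $X$ be the set of $x\in P$ such that $A_r^+\one_E(x)\gtrsim\alpha$ for some $r\in\cR_N$. For such $x$ and $r$, the set $G\cap(x-S_r^+)$ has $n\gtrsim T$ points. Only $O(nN^{t-1})=O(n^2/N)$ ordered pairs $(y,y')$ of them have $j(y-y')\le t-1$, so $\gtrsim T^2$ pairs have $j(y-y')>t-1$. For a given $r$, a given pair occurs for at most $Z_r(y-y')$ centres $x$. By Lemma~\ref{lem:pairs},
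\[
T^2\#X\lesssim\rho_NN^{d-k+\delta}\big(\#G+N^{-\omega(t-1)+\eps}(\#G)^2\big).
\]
If the second term dominates, we take the geometric mean with the trivial bound $\#X\le N^d$. In either case we obtain
\begin{equation}\label{eq:X}
\#X\lesssim\big(\rho_NT^{p-2}+N^{-\Theta(t)/2+\eps}\big)\alpha^{-p}\#G,
\end{equation}
where $\Theta(t):=\omega(t-1)+\delta-k-2t(p-1)$. The continuous function $\Theta$ is decreasing on $[0,5]$ and concave on $[5,\infty)$. By \eqref{eq:prange},
\begin{align*}
\Theta(5)&=(d-k-10)(p-1)-(k-\omega_k)>0,\\
\Theta(4k^2)&=(d-k-8k^2)(p-1)-1>0 .
\end{align*}
So $\Theta$ has a positive lower bound on an interval $[0,4k^2+c']$ with $c'>0$. Since $p<2$, the bracket in \eqref{eq:X} is $O((\rho_N+N^{-c})T^{-c})$ if $c$ is small enough. The sets $G$ have bounded overlap, and we sum over $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Necessity in (a) is Theorem~\ref{thm:sharp}(a). Necessity in (b) follows from
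\[
\|M_\cR\one_{\{0\}}\|_p^p=\sum_{r\in\cR}(\#S_r)^{1-p}\eqsim\sum_{r\in\cR}r^{-\delta}.
\]

For sufficiency we have $\rho_N\lesssim1$ in both cases. Let $0\le f\in\ell^p$ and $E_i=\{2^i\le f<2^{i+1}\}$ for $i\in\Z$. Fix a small $\eps>0$. For integers $l\ge0$ put $\vartheta_{l,N}:=\min\{2^{-l}N^{d-k},2^lN^{k-d}\}$ and
\[
\alpha_{l,N}:=\begin{cases}2^{-(1+\eps)l}&\text{if }N^{d-k-4k^2}\ge2^{(1+\eps)l},\\ 2^{-l}\vartheta_{l,N}^\eps&\text{otherwise.}\end{cases}
\]
Then $\sum_l2^l\alpha_{l,N}\lesssim1$ uniformly in $N$. Also $f\le2^i+\sum_{l\ge0}2^{i+l+1}\one_{E_{i+l}}$. So, for a large constant $C$,
\[
\{M_\cR f>C2^i\}\subset\bigcup_{l\ge0}\bigcup_N\{M_{\cR_N}\one_{E_{i+l}}>\alpha_{l,N}\}.
\]

For each $l$, Proposition~\ref{prop:wide} treats all the $N$ of the first case together. In the second case, $T=\alpha_{l,N}N^{d-k}$ satisfies $\min\{T,1/T\}\le\vartheta_{l,N}^{1-\eps}$. If $T>1$, then $2^l\le N^d$, and so $T\le2^{\eps l}N^{4k^2}\le N^{4k^2+\eps d}$. Thus Proposition~\ref{prop:narrow} applies. For $\eps$ small enough we obtain
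\begin{gather*}
2^{ip}\#\{M_\cR f>C2^i\}\lesssim\sum_{l\ge0}w_l\,2^{(i+l)p}\#E_{i+l},\\
w_l:=2^{-l(p-(1+\eps)p_*)}+\sum_N(\rho_N+N^{-c})\vartheta_{l,N}^{c/2}.
\end{gather*}
Since $p>p_*$, the sequence $(w_l)$ is bounded, and this gives the weak-type estimate. If $\sum_{r\in\cR}r^{-\delta}<\infty$, then $\sum_N\rho_N<\infty$, so $(w_l)$ is summable. Summing over $i$ then gives the strong estimate.
\end{proof}

\section{Sharpness, and the connection to sums of $k$th powers}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
We have $M_\cR\one_{\{0\}}\gtrsim N^{k-d}$ on the disjoint spheres $S_r$, $r\in\cR_N$. Hence $N^{d-k}\#\cR_N\lesssim N^{(d-k)p}$, and we sum over $N$.
\end{proof}

The next example combines, over many primes at once, the congruence obstruction of Zienkiewicz and Cook--Hughes \cite{CH}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let $\Pi$ be the product of the first $n$ primes $\pi$, and let $Y=\prod_{\pi\mid\Pi}(1+1/\pi)$. Write $\Ex$ for averages over $(\Z/\Pi\Z)^d$. The function
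\[
f(x):=\prod_{\pi\mid\Pi}\big(1+(\pi^{d-2}-1)\one_{\pi\Z^d}(x)\big)
\]
satisfies $\Ex f^{p_*}=\prod_{\pi\mid\Pi}(1+(\pi^{d-1}-1)\pi^{-d})\le Y$.

Fix a residue $b$ modulo $\Pi$ and a large multiple $B$ of $\Pi$. The points $y\in(B,2B]^d$ with $F(y)\equiv b$ lie on $O(B^k/\Pi)$ spheres. Each has radius greater than $B$ and has $O(B^{d-k})$ points. By the pigeonhole principle, one of these radii $r_b$ satisfies
\[
\Ex_x\one_{F(x)\equiv b}\,A_{r_b}f(x)\gtrsim\Pi\,\Ex_{x,y}\one_{F(x)\equiv F(y)\equiv b}\,f(x-y).
\]
We sum over $b$ and factor the right side by the Chinese remainder theorem. By the Cauchy--Schwarz inequality, $F(x)\equiv F(y)\pmod\pi$ has probability at least $1/\pi$. Therefore
\[
\Ex\max_bA_{r_b}f\gtrsim\prod_{\pi\mid\Pi}\big(1+(\pi^{d-2}-1)\pi^{1-d}\big)\gtrsim Y .
\]

Since $B$ can be taken as large as we like, we may choose the radii $r_b$, for all $n$ and $b$ in turn, so that they form a lacunary sequence $\cR$. Suppose that $M_\cR$ is weak-type $(p_*,p_*)$. Restricting $f$ to larger and larger cubes transfers the inequality, for $\max_bA_{r_b}$, to the probability space $(\Z/\Pi\Z)^d$. There $L^{p_*,\infty}$ embeds in $L^1$, so $Y\lesssim Y^{1/p_*}$. This is impossible, because $Y\to\infty$ with $n$. The statement about smaller exponents follows by interpolation with $\ell^\infty$.
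\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
Let $N$ be large, and let $v$ be the number of values of $y_1^k+\dots+y_j^k$ on $\{0,\dots,2N\}^j$. Consider the sets of lattice points
\[
E=[-N,N]^j\times\{0\}^{d-j},\qquad\Omega=[-N,N]^j\times(N,2N]^{d-j}.
\]
Let $I$ be the set of radii with $N^k<r^k\le d(2N)^k$. For $x\in\Omega$, the set $I_x$ of radii with $A_r\one_E(x)\ne0$ is contained in $I$, has at most $v$ elements, and satisfies
\[
\sum_{r\in I_x}A_r\one_E(x)\gtrsim N^{k-d+j}.
\]

Since $v\lesssim N^j$ and $j+\delta\le k$, there is an integer $n\eqsim N^\delta$ with $nv\le\#I/2$. Choose $r_1,\dots,r_n\in I$ independently and uniformly at random, and put $g=\max_iA_{r_i}\one_E$. For $r\in I_x$, consider the event that exactly one $r_i$ lies in $I_x$ and that it equals $r$. These events are disjoint, and each has probability $\gtrsim N^{\delta-k}$. So $g(x)$ has expectation $\gtrsim N^{\delta+j-d}$, while it is non-zero with probability $O(N^{\delta-k}v)$. By H\"older's inequality and summation over $x\in\Omega$, some choice of the radii satisfies
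\[
\|g\|_p^p\gtrsim\frac{N^d\,N^{(\delta+j-d)p}}{(N^{\delta-k}v)^{p-1}}\eqsim N^\delta\Big(\frac{N^{j-(d-k)}}v\Big)^{p-1}\#E .
\]
The union over $N$ of the chosen radii has density-parameter at most $\delta$. By hypothesis the left side is therefore $O(\#E)$, and so $v\gtrsim N^{j-(d-k)+\delta/(p-1)}$.
\end{proof}

\begin{thebibliography}{ACHK18}

\bibitem[ACHK18]{ACHK} T. C. Anderson, B. Cook, K. Hughes and A. Kumchev, \emph{Improved $\ell^p$-boundedness for integral $k$-spherical maximal functions}, Discrete Anal. (2018), Paper No. 10.

\bibitem[Bou85]{Bourgain85} J. Bourgain, \emph{Estimations de certaines fonctions maximales}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985), 499--502.

\bibitem[Bou17]{Bourgain17} J. Bourgain, \emph{On the Vinogradov mean value}, Proc. Steklov Inst. Math. \textbf{296} (2017), 30--40.

\bibitem[BDG16]{BDG} J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. \textbf{184} (2016), 633--682.

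\bibitem[CH21]{CH} B. Cook and K. Hughes, \emph{Bounds for lacunary maximal functions given by Birch--Magyar averages}, Trans. Amer. Math. Soc. \textbf{374} (2021), 3859--3879.

\bibitem[End26]{Weak} \emph{Endpoint weak-type bounds for the discrete spherical maximal function}, preprint (2026), arXiv:2612.26937.

\bibitem[Hoo81]{Hooley1} C. Hooley, \emph{On another sieve method and the numbers that are a sum of two $h$th powers}, Proc. London Math. Soc. \textbf{43} (1981), 73--109.

\bibitem[Hoo96]{Hooley2} C. Hooley, \emph{On another sieve method and the numbers that are a sum of two $h$th powers: II}, J. Reine Angew. Math. \textbf{475} (1996), 55--75.

\bibitem[Hug15]{Hughes} K. Hughes, \emph{Restricted weak-type endpoint estimates for discrete $k$-spherical maximal functions} (2015), arXiv:1509.04482.

\bibitem[Hug26]{HughesConj} K. Hughes, \emph{A conjecture for arithmetic spherical maximal functions}, preprint (2026), arXiv:2605.22712.

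\bibitem[Ion04]{Ionescu} A. D. Ionescu, \emph{An endpoint estimate for the discrete spherical maximal function}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1411--1417.

\bibitem[KLM19]{KLM} R. Kesler, M. T. Lacey and D. Mena, \emph{Lacunary discrete spherical maximal functions}, New York J. Math. \textbf{25} (2019), 541--557.

\bibitem[KZ24]{KZ} A. Kupavskii and D. Zakharov, \emph{Spread approximations for forbidden intersections problems}, Adv. Math. \textbf{445} (2024), 109653.

\bibitem[LLLS26]{LLLS} S. Lee, J. Li, C.-W. Liang and C.-Y. Shen, \emph{On endpoint estimates for discrete spherical averages over sparse sequences}, preprint (2026), arXiv:2608.03004.

\bibitem[Mag97]{Magyar} A. Magyar, \emph{$L^p$-bounds for spherical maximal operators on $\Z^n$}, Rev. Mat. Iberoamericana \textbf{13} (1997), 307--317.

\bibitem[MSW02]{MSW} A. Magyar, E. M. Stein and S. Wainger, \emph{Discrete analogues in harmonic analysis: spherical averages}, Ann. of Math. \textbf{155} (2002), 189--208.

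\bibitem[NSW93]{NSW} A. Nagel, A. Seeger and S. Wainger, \emph{Averages over convex hypersurfaces}, Amer. J. Math. \textbf{115} (1993), 903--927.

\bibitem[Sal23]{Salberger} P. Salberger, \emph{Counting rational points on projective varieties}, Proc. London Math. Soc. \textbf{126} (2023), 1092--1133.

\bibitem[Vau97]{Vaughan} R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed., Cambridge University Press, 1997.

\bibitem[VW95]{VW} R. C. Vaughan and T. D. Wooley, \emph{Further improvements in Waring's problem}, Acta Math. \textbf{174} (1995), 147--240.

\bibitem[Woo16]{Wooley} T. D. Wooley, \emph{The cubic case of the main conjecture in Vinogradov's mean value theorem}, Adv. Math. \textbf{294} (2016), 532--561.

\end{thebibliography}
\end{document}
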